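\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{\Large\bfseries An Arveson System is Type III if and only if\\ One of its Local Algebras is}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that an Arveson system has no unit if and only if the operators localized in some open set generate a type III factor. All three types of Arveson systems are thereby expressed through local von Neumann algebras, with no reference to units. These algebras do not determine the system itself: we construct a continuum of $E_0$-semigroups that have the same range at every time and are pairwise not cocycle conjugate.
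\end{abstract}

\section{Introduction}

By the work of Arveson \cite{Arv89,Arv03}, a cocycle conjugacy class of \hl{$E_0$-semigroups} on $\B(H)$ is the same thing as an isomorphism class of \hl{Arveson systems}, that is, of measurable families $\E=(\E_t)$ of Hilbert spaces that multiply as $\E_s\otimes\E_t=\E_{s+t}$. The first invariant of such a system is its type. It is defined through the \hl{units}, the non-zero measurable sections with $u_s\otimes u_t=u_{s+t}$. The system is \hl{type I} if its units generate it, \hl{type III} if it has no unit, and \hl{type II} otherwise. Systems that have a unit are called \hl{spatial}. The names of the types are borrowed from Murray and von Neumann, although no von Neumann algebra occurs in the definitions.

Much of the theory starts by choosing a unit. This applies to Skeide's spatial product \cite{Ske06}, to the Powers sum \cite{Pow04}, and to the random sets of Tsirelson and Liebscher \cite{Tsi04,Lie09}. Bhat, Liebscher, Mukherjee and Skeide \cite{BLMS11} proved that the spatial product does not remember this choice. We ask the question that comes before theirs: which intrinsic property of $\E$ decides whether there is a unit to choose? The type III examples of Powers \cite{Pow87}, Tsirelson \cite{Tsi04}, Izumi and Srinivasan \cite{IS08,IS10} and, most recently, Floricel \cite{Flo26} each come with their own argument for the absence of units.

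There is a natural candidate. An interval $(s,t)\subset(0,1)$ gives the type I factor $\one\otimes\B(\E_{t-s})\otimes\one$ on $\E_1$. The intervals contained in an open set $U$ generate the \hl{local algebra} $\A(U)$. Izumi and Srinivasan \cite{IS08} observed that a unit forces every $\A(U)$ to have a type I summand. For certain generalized CCR flows they found sets $U$ for which $\A(U)$ is a type III factor, and they used these to distinguish uncountably many $E_0$-semigroups; see also \cite{Lie09,IS10,Izu12}. So a type III local algebra is an obstruction to the existence of units.

Our main result, Theorem \ref{main}, says that it is the only obstruction: \emph{every type III Arveson system has a local algebra that is a type III factor.} The components of $U$ can be chosen to accumulate only at $0$. For sets of this kind we also show that $\A(U)$ is always an Araki--Woods factor and is never of type II, whatever the Arveson system. The remaining two types are separated by whether or not all local algebras are factors.

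\vspace{2ex}
One may then hope that the local algebras determine $\E$ altogether. For an $E_0$-semigroup $\vt$, they are computed from the decreasing family of ranges $\vt_t(\B(H))$. So the question is whether two $E_0$-semigroups with the same ranges must be cocycle conjugate. Theorem \ref{twist} answers this in the negative, already for type II and index one. Consequently, no invariant computed from the local algebras is complete.

\begin{remark}
The proof in \cite{BLMS11} rests on projections onto a unit that depend continuously on an interval. We have no unit, and use instead the operators that exchange two copies of $\E$ over an interval. The other ingredient is that a vector which is almost a product for every bipartition is close to a product vector. This idea goes back to Araki and Woods \cite{AW66}. We use it in the form of the product test of Harrow and Montanaro \cite{HM13}, with the short proof of Soleimanifar and Wright \cite{SW22}. The separation of type II from type I adapts an argument of Tsirelson \cite{Tsi14}, whose noncommutative version is due to Vidmar \cite{Vid}; we claim no novelty for that step.
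\end{remark}

\section{Arveson systems and their local algebras}

All fibres are separable and non-zero. The one-dimensional system is allowed and counts as type I. We write $\E^0$ for the subsystem generated by the units, $\Gamma(\cdot)$ for the symmetric Fock space, $W(\cdot)$ for its Weyl operators and $N$ for its number operator. We use three known results.

\begin{itemize}
\item[(A)] A non-zero $x\in\E_t$ is \hl{decomposable} if it is an elementary tensor in $\E_s\otimes\E_{t-s}$ for every $0<s<t$. The closed linear span of the decomposable vectors is $\E^0_t$. (These spans form a subsystem, and a system spanned by its decomposable vectors is type I; see \cite{Arv97} and \cite[Chapter 6]{Arv03}.) In particular, one decomposable vector is enough to guarantee a unit.

\item[(B)] Every type I system is isomorphic to $\bigl(\Gamma(L^2((0,t),K))\bigr)_t$ for some Hilbert space $K$. For $K=\C$, its automorphisms are $e^{ict}\,W(\zeta1_{(0,t)})\,e^{i\varphi N}$ with $c,\varphi\in\mathbb R$ and $\zeta\in\C$; see \cite{Arv89}.

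\item[(C)] Let $u$ be a unit with $\|u_t\|=1$, and let $P_{(s,t)}$ be the projection onto $\E_s\otimes u_{t-s}\otimes\E_{1-t}\subset\E_1$. There is a projection-valued measure on the space of closed sets $Z\subset[0,1]$ under which the event $Z\cap[s,t]=\emptyset$ corresponds to $P_{(s,t)}$. Each fixed point lies almost surely outside $Z$. The event that $Z$ is finite corresponds to the projection onto $\E^0_1$. See \cite{Lie09}, and also \cite{BLM18}.
\end{itemize}

\begin{definition}
For $I=(s,t)\subset(0,1)$, write $\E_I$ for the middle factor of $\E_1=\E_s\otimes\E_{t-s}\otimes\E_{1-t}$ and put $\A(I)=\one\otimes\B(\E_I)\otimes\one$. For an open set $U\subset(0,1)$, the \hl{local algebra} $\A(U)$ is the von Neumann algebra generated by $\one$ and all $\A(I)$ with $I\subset U$.

A finite union of open intervals is called \hl{elementary}. An open set $U$ is \hl{simple} if $U\cap(t,1)$ is elementary for every $t>0$.
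\end{definition}

Deleting finitely many points from $U$ does not change $\A(U)$, and we ignore such points. An elementary set $V$ gives a factorization $\E_1=\E_V\otimes\E_{V^c}$ with $\A(V)=\B(\E_V)\otimes\one$. The \hl{flip} $F_V$ is the unitary on $\E_1\otimes\E_1$ that exchanges the two copies of $\E_V$. Flips commute, and $F_VF_{V'}=F_{V\triangle V'}$.

For a norm-one vector $\xi\in\E_1$, let $\rho_V$ be its reduced density operator on $\E_V$. The \hl{purity} of $\xi$ on $V$ is
\[
\pi_\xi(V):=\tr\rho_V^2=\langle\xi\otimes\xi,F_V(\xi\otimes\xi)\rangle .
\]
The same notation applies in every $\E_t$. The largest eigenvalue $\lambda_1$ of $\rho_V$ satisfies $\lambda_1^2\le\pi_\xi(V)\le\lambda_1$. Hence, if $\pi_\xi(V)\ge1-\varepsilon$, the leading term of the Schmidt decomposition of $\xi$ gives a norm-one elementary tensor $\chi\in\E_V\otimes\E_{V^c}$ with
\begin{equation}\label{near}
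\|\xi-\chi\|\le\sqrt{2\varepsilon},\qquad
\bigl\|\,|\xi\rangle\langle\xi|-|\chi\rangle\langle\chi|\,\bigr\|_1\le2\sqrt\varepsilon .
\end{equation}

\begin{lemma}\label{cont}
The flip $F_V$ depends strongly continuously on the end points of $V$, degenerate intervals being allowed. Moreover, $\bigcap_{t>0}\A((0,t))=\C\one$.
\end{lemma}

\begin{proof}
The flips of the spaces $\E_t\otimes\E_t$ form an automorphism of the Arveson system $\E\otimes\E$. Choose an $E_0$-semigroup with this Arveson system. The automorphism becomes a measurable unitary cocycle for it, and such cocycles are strongly continuous \cite{Arv03}. Thus $t\mapsto F_{(0,t)}$ is strongly continuous on $[0,1]$, with value $\one$ at $0$. Every $F_V$ is a product of such operators, one for each end point.

If $y$ lies in all $\A((0,t))$, then $F_{(0,t)}(y\otimes\one)F_{(0,t)}=\one\otimes y$ for all $t>0$. Letting $t\to0$ gives $y\otimes\one=\one\otimes y$, so $y$ is a scalar.
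\end{proof}

\begin{proposition}\label{itp}
There are points $1=t_0>t_1>\dots\to0$ and norm-one vectors $\psi_k\in\E_{J_k}$, where $J_k=(t_k,t_{k-1})$, such that
\[
\E_1=\bigotimes_{k\ge1}(\E_{J_k},\psi_k),
\]
with $\A(J_k)$ acting in the usual way on the $k$-th factor.
\end{proposition}

\begin{proof}
Start with any norm-one vector $\chi_0\in\E_1$. Suppose $\chi_{k-1}\in\E_{t_{k-1}}$ has been chosen. By Lemma \ref{cont} and \eqref{near}, there are $0<t_k<t_{k-1}/2$ and norm-one vectors $\chi_k\in\E_{t_k}$, $\psi_k\in\E_{J_k}$ with $\|\chi_{k-1}-\chi_k\otimes\psi_k\|\le2^{-k}$.

For each $n$, the vectors $\chi_k\otimes\psi_k\otimes\dots\otimes\psi_{n+1}$ converge as $k\to\infty$ to a norm-one vector $\xi_n\in\E_{t_n}$, and $\xi_{n-1}=\xi_n\otimes\psi_n$. So the maps
\[
x_n\otimes\dots\otimes x_1\longmapsto\xi_n\otimes x_n\otimes\dots\otimes x_1
\]
define an isometry from the infinite tensor product into $\E_1$. Its range projection commutes with every $\A((t_n,1))$ and so lies in every $\A((0,t_n))$. By Lemma \ref{cont}, it is $\one$.
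\end{proof}

\section{The type of the local algebras}

Here is the main result. In it, $U$ ranges over the open subsets of $(0,1)$.

\begin{theorem}\label{main}
Let $\E$ be an Arveson system.
\begin{enumerate}
\item $\E$ is type I if and only if every $\A(U)$ is a type I factor.
\item $\E$ is type II if and only if every $\A(U)$ has a minimal projection and some $\A(U)$ is not a factor.
\item $\E$ is type III if and only if some $\A(U)$ is a type III factor. In this case $U$ can be chosen simple.
\end{enumerate}
\end{theorem}

Fix a decomposition as in Proposition \ref{itp}. Part 3 rests on the following two statements. We first derive the theorem and its consequences from them, and prove them at the end of the section.

\begin{proposition}\label{dich}
Let $U$ be simple, and let $\rho_k$ be the reduced density operator of $\psi_k$ on $\E_{U\cap J_k}$. Then $\A(U)$ is a factor. It is of type I if $\sum_k(1-\tr\rho_k^2)<\infty$, and of type III otherwise.
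\end{proposition}

\begin{lemma}\label{key}
Suppose $\E$ has no unit. Then for every $t>0$ and every norm-one vector $\psi\in\E_t$ there is an elementary set $V\subset(0,t)$ with $\pi_\psi(V)\le3/4$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The three conditions on the local algebras exclude one another. It therefore suffices to show that each type implies its condition.

\emph{Type III.} By Lemma \ref{key}, there are elementary sets $V_k\subset J_k$ on which $\psi_k$ has purity at most $3/4$. Their union $U$ is simple, and $\A(U)$ is a type III factor by Proposition \ref{dich}.

\emph{Type I.} In the notation of (B), $\A(U)$ is generated by the Weyl operators of $L^2(U,K)$. Hence it equals $\B(\Gamma(L^2(U,K)))\otimes\one$.

\emph{Type II.} Choose $u$ as in (C). For an open set $U$, let $P_U\in\A(U)$ be the infimum of the $P_I$ over the intervals $I\subset U$. It is the projection of the event $Z\cap U=\emptyset$, and it fixes $u_1$. We have $P_UyP_U=\langle u_1,yu_1\rangle P_U$ for $y\in\A(V)$ with $V\subset U$ elementary. By density, the same holds for all $y\in\A(U)$. So $P_U$ is minimal.

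Let $V_n$ be the union of the first $n$ components of $U$, in some enumeration. The projections $P_{U\setminus V_n}$ increase to a non-zero projection $R_U\in\A(U)$. It corresponds to the event that $Z$ meets only finitely many components of $U$. Since $P_{U\setminus V_n}$ commutes with $\A(V_m)$ for $n\ge m$, the projection $R_U$ is central. We must find $U$ with $R_U\ne\one$.

As $\E^0_1\ne\E_1$, there is by (C) a vector state in which $Z$ is almost surely infinite. Let $z$ be the smallest accumulation point of $Z$. Almost surely $Z$ contains no dyadic rational. So we can choose $m_n$, for $n\ge1$, such that with probability at least $1-2^{-n}$ the set $Z\cap(z-\frac1n,z+\frac1n)$ meets at least $4^n$ open dyadic intervals of length $2^{-m_n}$.

For every $n$, select each open dyadic interval of length $2^{-m_n}$ with probability $2^{-n-1}$, all choices being independent of each other and of $Z$. Let $U$ be the union of all selected intervals. Then $z\in U$ has probability at most $1/2$. The probability that none of $4^n$ given intervals is selected at stage $n$ is at most $\exp(-2^{n-1})$. By the Borel--Cantelli lemma, $z$ lies almost surely in the closure of $Z\cap U$.

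By Fubini's theorem, there is a fixed $U$ for which the event $z\in\overline{Z\cap U}\setminus U$ has positive probability. The countably many end points of the components of $U$ are almost surely not in $Z$. Hence, almost surely on this event, $Z$ meets infinitely many components. Thus $R_U\neq\one$.
\end{proof}

\begin{corollary}\label{split}
For every Arveson system and every simple set $U$, the algebra $\A(U)$ is an Araki--Woods factor that is not of type II. The system is spatial if and only if every simple $U$ gives a factorization $\E_1=H\otimes H'$ with $\A(U)=\B(H)\otimes\one$.
\end{corollary}

\begin{proof}
The first statement follows from Propositions \ref{itp} and \ref{dich}. The second follows from Theorem \ref{main}, because a factor with a minimal projection is of type I.
\end{proof}

\begin{corollary}
Let $\vt$ be an $E_0$-semigroup on $\B(H)$, and put $M_t=\vt_t(\B(H))$. Then $\vt$ has an intertwining semigroup of isometries if and only if
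\[
\bigvee_{j\ge1}\bigl(M_{r_{2j}}\cap M_{r_{2j-1}}'\bigr)
\]
is of type I for every sequence $1\ge r_1>r_2>\dots\to0$. Otherwise, this algebra is a type III factor for some such sequence.
\end{corollary}

\begin{proof}
Intertwining semigroups of isometries are the normalized units of the Arveson system of $\vt$. Under $H=\E_1\otimes H$ we have $M_s\cap M_t'=\A((s,t))\otimes\one$. Up to isolated points of the complement, every simple set is either elementary or of the form $\bigcup_j(r_{2j},r_{2j-1})$. Now apply Corollary \ref{split}.
\end{proof}

\begin{remark}
The argument does not identify the subtype. We do not know whether every type III Arveson system has a local factor of type III$_1$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{dich}]
The algebras $\A(U)$ and $\A((0,1)\setminus\overline U)$ commute. Together they generate all $\A(J_k)$, hence $\B(\E_1)$. So $\A(U)$ is a factor. By Proposition \ref{itp}, it is the infinite tensor product of the algebras $\B(\E_{U\cap J_k})$ with respect to the states $\rho_k$.

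Suppose $\sum_k(1-\tr\rho_k^2)<\infty$. By \eqref{near}, the sequence $(\psi_k)$ is equivalent to a sequence of elementary tensors in $\E_{U\cap J_k}\otimes\E_{J_k\setminus U}$. Then $\E_1$ splits into two infinite tensor products, and $\A(U)$ consists of all operators on the first. So it is of type I.

Now suppose that the sum diverges and that $\A(U)$ is semifinite. We derive a contradiction. For a density operator $\rho$, write $\phi_\rho(\tau)=\tr\rho^{1+i\tau}$, and put
\[
\Phi_n(\tau):=\prod_{k>n}|\phi_{\rho_k}(\tau)| .
\]

\emph{Step 1: $\Phi_n(\tau)\to1$ for every $\tau$.} This is the usual computation of Connes' invariant $T$; see \cite{Con73}. Cutting down by the product of the support projections, we may assume that all $\rho_k$ are faithful. The modular group of the product state $\omega$ is $\bigotimes_k\operatorname{Ad}\rho_k^{i\tau}$. By semifiniteness it is inner, so at time $\tau$ it is implemented by a unitary $w$ in the algebra. For each $n$,
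\[
w=\rho_1^{i\tau}\otimes\dots\otimes\rho_n^{i\tau}\otimes w_n
\]
with a unitary $w_n$ in the product of the remaining factors. The $\omega$-preserving expectation onto the first $n$ factors sends $w$ to $\omega(w_n)\,\rho_1^{i\tau}\otimes\dots\otimes\rho_n^{i\tau}$. These expectations converge strongly to $w$, so $|\omega(w_n)|\to1$. Finally, $w_n=\rho_{n+1}^{i\tau}\otimes w_{n+1}$ gives $|\omega(w_n)|\le\Phi_n(\tau)$.

\emph{Step 2: cutting off a piece of purity $9/10$.} Let $\xi=\bigotimes_k\psi_k$ and
\[
\varepsilon_n:=\sup_{0<s\le t_n}\bigl(1-\pi_\xi((0,s))\bigr).
\]
By Lemma \ref{cont}, $\varepsilon_n\to0$. Fix $n$. The function $s\mapsto\pi_\xi(U\cap(s,t_n))$ is continuous on $(0,t_n]$ and equals $1$ at $t_n$. Its value at $t_m$ is $\prod_{n<k\le m}\tr\rho_k^2$, which tends to $0$ as $m\to\infty$. So it takes the value $9/10$ at some $s$.

Choose $m$ with $t_m<s$. Let $\sigma$ and $\sigma'$ be the reduced density operators of $\xi$ on $U\cap(s,t_n)$ and on $U\cap(t_m,s)$. By \eqref{near}, the state of $\xi$ is within $2\sqrt{\varepsilon_n}$ of a product state for the cut at $s$. Using this once for the joint state and once for each marginal, we get
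\[
\|\rho_m\otimes\dots\otimes\rho_{n+1}-\sigma'\otimes\sigma\|_1\le6\sqrt{\varepsilon_n}.
\]
For $0\le\tau\le1$, the function $x\mapsto x^{1+i\tau}$ is $2$-Lipschitz on $[0,1]$. The $\ell^1$-distance between the ordered eigenvalue lists of two density operators is at most their trace distance. Since $\phi_{\sigma'\otimes\sigma}=\phi_{\sigma'}\phi_\sigma$ and $|\phi_{\sigma'}|\le1$, it follows that
\begin{equation}\label{cut}
\Phi_n(\tau)\le|\phi_\sigma(\tau)|+12\sqrt{\varepsilon_n}\qquad(0\le\tau\le1).
\end{equation}

\emph{Step 3: the spectrum of $\sigma$ is spread out.} Let $\lambda_1\ge\lambda_2\ge\dots$ be the non-zero eigenvalues of $\sigma$. From $\tr\sigma^2=9/10$ we get $9/10\le\lambda_1\le19/20$. Thus $L_j:=\log(\lambda_1/\lambda_j)\ge\log9>2$ for $j\ge2$. We have
\[
1-|\phi_\sigma(\tau)|^2=\sum_{j,l}\lambda_j\lambda_l\Bigl(1-\cos\bigl(\tau\log\tfrac{\lambda_j}{\lambda_l}\bigr)\Bigr)\ge2\lambda_1\sum_{j\ge2}\lambda_j(1-\cos\tau L_j).
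\]
The integral of $1-\cos\tau L_j$ over $[0,1]$ is at least $1/2$. Hence
\[
\int_0^1\bigl(1-|\phi_\sigma(\tau)|^2\bigr)\,d\tau\ge\lambda_1(1-\lambda_1)\ge\frac1{25},
\]
and therefore $\int_0^1|\phi_\sigma|\le49/50$. By \eqref{cut}, $\int_0^1\Phi_n\le49/50+12\sqrt{\varepsilon_n}$ for every $n$. This contradicts Step 1, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We begin with the estimate of \cite{SW22}. For a norm-one vector $\psi\in H_1\otimes\dots\otimes H_m$, let $\Pi_j$ be the projection that symmetrizes the two copies of $H_j$. Put
\[
p(\psi):=\|\Pi_1\cdots\Pi_m(\psi\otimes\psi)\|^2,\qquad
q(\psi):=\sup|\langle x_1\otimes\dots\otimes x_m,\psi\rangle|^2,
\]
where the supremum is over norm-one vectors $x_j\in H_j$. We claim that
\begin{equation}\label{test}
p(\psi)\le\frac{2+q(\psi)^2}{3}.
\end{equation}
For $m=1$ both sides are $1$. For the inductive step, take a Schmidt decomposition $\psi=\sum_j\sqrt{\lambda_j}\,a_j\otimes b_j$, with $a_j\in H_1$ and $\lambda_1$ largest. Write $x\vee y:=(x\otimes y+y\otimes x)/\sqrt2$. Then
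\[
\Pi_1(\psi\otimes\psi)=\sum_j\lambda_j\,(a_j\otimes a_j)\otimes(b_j\otimes b_j)+\sum_{j<l}\sqrt{\lambda_j\lambda_l}\,(a_j\vee a_l)\otimes(b_j\vee b_l).
\]
The first factors are orthonormal. With $S=\sum_j\lambda_j^2$, we obtain
\[
p(\psi)\le\lambda_1^2\,p(b_1)+\sum_{j\ge2}\lambda_j^2+\sum_{j<l}\lambda_j\lambda_l=\lambda_1^2\,p(b_1)+\frac{1+S}2-\lambda_1^2 .
\]
Since $q(\psi)\ge\lambda_1q(b_1)$, the inductive hypothesis yields
\[
p(\psi)\le\frac{q(\psi)^2}3+\frac{1+S}2-\frac{\lambda_1^2}3 .
\]
It remains to check that $3S\le1+2\lambda_1^2$. For $\lambda_1\le1/2$ this follows from $S\le\lambda_1$. For $\lambda_1\ge1/2$ it follows from $S\le\lambda_1^2+(1-\lambda_1)^2$. This proves \eqref{test}.

Now suppose that $\psi\in\E_t$ has purity greater than $3/4$ on every elementary set. Divide $(0,t)$ into $2^n$ equal intervals $I_j$. For the corresponding factorization of $\E_t$ we have $\Pi_j=(\one+F_{I_j})/2$. Expanding the product shows that $p(\psi)$ is the average of $\pi_\psi(V)$ over all unions $V$ of the $I_j$. So $p(\psi)>3/4$, and \eqref{test} gives $q(\psi)>1/2$. Choose a norm-one product vector $\chi_n$ for this factorization with $\langle\chi_n,\psi\rangle\ge1/2$.

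Let $\chi$ be a weak cluster point of $(\chi_n)$. Then $\chi\neq0$. The elementary tensors in a product of two Hilbert spaces form a weakly closed set, since they are characterized by the vanishing of all $2\times2$ minors. Hence $\chi$ is an elementary tensor in $\E_s\otimes\E_{t-s}$ whenever $s/t$ is a dyadic rational. In other words, $\chi/\|\chi\|$ has purity one on $(0,s)$ for these $s$. By Lemma \ref{cont}, this holds for all $0<s<t$. So $\chi$ is decomposable, and $\E$ has a unit by (A).
\end{proof}

\section{The time shift is not intrinsic}

Local algebras record where an operator is located. They do not record how $\E_{(s,t)}$ is identified with $\E_{t-s}$. We now show that this extra information matters.

\begin{theorem}\label{twist}
There are $E_0$-semigroups $\vt^a$, $a\in\mathbb R$, of type II and index one on the same algebra $\B(H)$, such that $\vt^a_t(\B(H))=\vt^b_t(\B(H))$ for all $a,b,t$, while $\vt^a$ and $\vt^b$ are not cocycle conjugate for $a\ne b$.
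\end{theorem}

We start from a random set system in the spirit of \cite{Lie09,Tsi08}, and twist it by a renormalized number of points. Undoing the twist would require a renormalized sum of the positions of the points, and that sum does not exist.

Let $I_k=(2^{-k},2^{1-k})$ and $n_k=8^k$ for $k\ge1$. Let $\nu_k$ be the law of the following finite subset of $I_k$. With probability $1-2^{-k}$, it consists of $n_k$ independent uniform points. Otherwise it is a Poisson process. (All Poisson processes have rate one.) Then $\nu_k$ is equivalent to the Poisson law on $I_k$.

For a finite set $C\subset(0,t)$, choose $K$ so large that the intervals $[z,z+2^{1-K}]$, $z\in C$, are disjoint and lie in $(0,t)$. Let $m_{t,C}$ be the law of the union $Z$ of the following independent pieces:
\begin{itemize}
\item the set $C$;
\item for each $z\in C$ and $k\ge K$, a sample of $\nu_k$ translated by $z$;
\item a Poisson process on the rest of $(0,t)$.
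\end{itemize}
The measure class of $m_{t,C}$ does not depend on $K$. Almost surely, $Z$ is closed and $C$ is its set of accumulation points. Let $m_t$ be the law of $Z$ when $C$ is a Poisson process on $(0,t)$ and $K$ is minimal.

Taking $K$ large shows that $(Z,Z')\mapsto Z\cup(s+Z')$ sends $m_s\times m_t$ to a measure equivalent to $m_{s+t}$. By the standard construction from stationary factorizing measure types \cite{Lie09,Tsi04}, the spaces $\E_t=L^2(m_t)$ form an Arveson system. The empty set supports a normalized unit $\Omega$, whose random set in the sense of (C) is $Z$. So $\E^0_t$ is the subspace where $Z$ is finite, which is $\Gamma(L^2(0,t))$. Thus $\E$ is type II of index one.

By the Borel--Cantelli lemma, for $z\in C$ the interval $z+I_k$ contains exactly $n_k$ points for all large $k$. Therefore the limit
\[
Q_t(Z):=\lim_{l\to\infty}\Bigl(\#\Bigl(Z\setminus\bigcup_{z\in C}[z,z+2^{-l}]\Bigr)-\#C\sum_{k\le l}n_k\Bigr)
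\]
exists almost surely. It satisfies $Q_{s+t}(Z\cup(s+Z'))=Q_s(Z)+Q_t(Z')$, and it equals $\#Z$ if $Z$ is finite. So the operators $\gamma^\tau=e^{i\tau Q_t}$ form a one-parameter group of automorphisms of $\E$. They fix $\Omega$ and restrict to $e^{i\tau N}$ on $\E^0$.

Let $H$ be the inductive limit of the $\E_t$ under $x\mapsto x\otimes\Omega_s$, so that $H=\E_t\otimes H$. The $\gamma^\tau$ extend to a strongly continuous unitary group on $H$ that respects these factorizations. Hence
\[
\vt^a_t(y):=\one_{\E_t}\otimes\gamma^{at}y\,\gamma^{-at}
\]
defines an $E_0$-semigroup on $\B(H)$, and its ranges do not depend on $a$. Its intertwiners at time $t$ are the maps $h\mapsto x\otimes\gamma^{at}h$ with $x\in\E_t$. So its Arveson system $\E^{(a)}$ has the fibres $\E_t$ and the product
\[
(x,x')\longmapsto x\otimes\gamma^{as}x'\qquad(x\in\E_s,\ x'\in\E_t).
\]
All $\E^{(a)}$ have the same decomposable vectors. By (A), the type I part of each has the fibres $\E^0_t$.

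On $\E^0_t$, let $D^a_t$ be multiplication by $\exp(ia\sum_{x\in Z}x)$, that is, the second quantization of multiplication by $e^{iax}$. We have $D^a_{s+t}=D^a_s\otimes\gamma^{as}D^a_t$. So $D^a$ is an isomorphism from $\E^0$ onto the type I part of $\E^{(a)}$. In particular, every $\E^{(a)}$ is type II of index one.

\begin{proof}[Proof of Theorem \ref{twist}]
Suppose that $\theta\colon\E^{(a)}\to\E^{(b)}$ is an isomorphism and that $a\ne b$. For $I=(s,t)$, put $\theta_I:=\gamma^{bs}\theta_{t-s}\gamma^{-as}$. Multiplicativity of $\theta$ says that $\theta_1$ is the tensor product of the $\theta_I$ over any partition of $(0,1)$ into intervals. Each $\theta_I$ maps $\E^0_I=\Gamma(L^2(I))$ onto itself.

The operators $D^{-b}_t\theta_tD^a_t$ form an automorphism of $\E^0$. By (B), there is $\zeta\in\C$ such that for every $I$ the restriction of $\theta_I$ to $\E^0_I$ has the form
\begin{equation}\label{form}
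c_I\,W(v_I)\,e^{i\varphi_IN}D^{b-a},\qquad |c_I|=1,\quad\varphi_I\in\mathbb R,\quad\|v_I\|^2=|\zeta|^2|I| .
\end{equation}

Let $I$ have length $2^{-k}$. Let $h\in L^2(I)$ be the normalized constant function, and put $f_I:=h^{\otimes n_k}$. Denote by $P$ the projection of $\Gamma(L^2(I))=\Gamma(\C h)\otimes\Gamma(h^\perp)$ onto $\Gamma(\C h)\otimes\Omega$. Split $v_I$ into its components along $h$ and $h^\perp$. Since $\|W(v)\Omega-\Omega\|\le\|v\|$ for all $v$, the vector $W(-v_I)f_I$ is within $\|v_I\|$ of a norm-one vector in the range of $P$. With $\delta_k=(b-a)2^{-k-1}$, formula \eqref{form} gives
\begin{equation}\label{zero}
|\langle f_I,\theta_If_I\rangle|\le\|v_I\|+\|PD^{b-a}f_I\|=|\zeta|\,2^{-k/2}+\Bigl|\frac{\sin\delta_k}{\delta_k}\Bigr|^{n_k}.
\end{equation}
The right-hand side tends to $0$, because $\delta_k\to0$ and $n_k\delta_k^2\to\infty$.

On the other hand, $\theta_1$ commutes with the projections $\one\otimes\mathrm{Pr}_{\E^0_I}\otimes\one$. These are the indicator functions of the events $C\cap I=\emptyset$, and they generate all bounded functions of $C$. So $\theta_1$ decomposes in the direct integral of the spaces $L^2(m_{1,C})$.

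Write $H_z$ for the fibre at $C=\{z\}$, and $\theta^z$ for the corresponding fibre of $\theta_1$. If $z\notin\overline I$, then $\E^0_I$ is a tensor factor of $H_z$. By separability, for almost every $z$ we have
\[
\theta^zy\,(\theta^z)^*=\theta_Iy\,\theta_I^*\qquad\bigl(y\in\B(\E^0_I)\bigr)
\]
simultaneously for all intervals $I$ with rational end points and $z\notin\overline I$. Fix such a $z$. Since $\theta_I$ factorizes over subintervals, the identity also holds for $I=z+I_k$ with $k$ large.

Up to one further tensor factor, $H_z$ is the infinite tensor product of the spaces $\E^0_{z+I_k}$, $k\ge K$, with respect to the vectors $\sqrt{\nu_k}$. Put $f_k:=f_{z+I_k}$. This is the square root of the law of $n_k$ independent uniform points, so $\langle f_k,\sqrt{\nu_k}\rangle^2\ge1-2^{-k}$. Hence the projections $e_k=|f_k\rangle\langle f_k|\otimes\one$ converge strongly to $\one$ on $H_z$. The same is then true of $e_k\,\theta^ze_k(\theta^z)^*$. But this operator has norm $|\langle f_k,\theta_{z+I_k}f_k\rangle|$, which tends to $0$ by \eqref{zero}.

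This contradiction shows that $\E^{(a)}$ and $\E^{(b)}$ are not isomorphic. Therefore $\vt^a$ and $\vt^b$ are not cocycle conjugate.
\end{proof}

\end{document}
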